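\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\leg}{\Lambda}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\ms}{\mathcal{M}}
\newcommand{\aug}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dfn}[1]{\textbf{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Cobordism Length without Augmentations]{The Length of a Lagrangian Cobordism without Augmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

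\begin{abstract}
Sabloff and Traynor bounded the length of a Lagrangian cobordism from below when its negative end has an augmentation, and showed that contracting the Legendrian unknot by a factor $\sigma<1$ takes length $\ln(1/\sigma)$. We define a capacity for every closed Legendrian in a $1$-jet space, loose ones included, and prove that it is monotone under cobordism. In $\rr^{2n+1}$, this yields a sharp length bound in terms of Reeb chord heights for any two Legendrians, with one unavoidable exception. We also prove that the minimal length of a contraction is exactly $\ln(1/\sigma)$ for every non-empty closed Legendrian in $\rr^{2n+1}$. Over a closed base $M$, it is either $\ln(1/\sigma)$ or $0$, and it is $0$ precisely for the conical slices of closed exact Lagrangians in $T^*(M\times S^1)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and Motivation}

An exact Lagrangian cobordism $L$ between Legendrians $\leg_\pm\subset J^1M$ is a cylinder outside some slab $[s_-,s_+]\times J^1M$ of the symplectization. Sabloff and Traynor \cite{ST1} measured $L$ by its length $\ell(L)$, the infimal width of such a slab, and asked how short a cobordism with prescribed ends can be. They found that the standard unknot can be enlarged at no cost, while shrinking it by a factor $\sigma<1$ takes length $\ln(1/\sigma)$ \cite[Theorem 1.1]{ST1}. That much length suffices to shrink any Legendrian \cite[Proposition 3.7]{ST1}, and they asked whether it is always needed. Their explicit lower bound leaves a gap once there are Reeb chords of different heights \cite[Remark 6.2]{ST1}.

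The lower bounds in \cite{ST1} come from an inequality for capacities of classes in linearized Legendrian Contact Cohomology \cite[Theorem 1.5]{ST1}, so they require an augmentation of $\leg_-$. The same is true of the later bounds through relative Gromov width \cite[\S1.4]{ST2}. Li \cite{Li} recovered the bounds for unknots and Hopf links using microlocal sheaves, with a sheaf taking the place of the augmentation. Entov and Polterovich \cite{EP1,EP2} studied filtered cobordism maps for Legendrians divided into two parts, using the chords between the parts. We know of no earlier length bound for a stabilized knot or a connected loose Legendrian.

This paper removes the augmentation hypothesis. It cannot simply be deleted from the existing statements: some Legendrians without augmentations have Lagrangian caps \cite{EM,Lin}, and caps can be made arbitrarily short. We show that in $\rr^{2n+1}$, caps account for every failure of the chord height bound.

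\subsection{Results}

Throughout, $M$ is a closed connected $n$-manifold or $\rr^n$, with $n\geq1$. Legendrians are closed but need not be connected or generic. Cobordisms need not be orientable or have Maslov class zero. Write $\ell(\leg_-,\leg_+)$ for the infimum of the lengths of cobordisms from $\leg_-$ to $\leg_+$, and $\leg^\sigma$ for the image of $\leg$ under $(x,y,z)\mapsto(x,\sigma y,\sigma z)$, where $\sigma>0$.

We begin by answering the question about contractions in Euclidean space.

\begin{thm}\label{thm:euclid}
Every non-empty Legendrian $\leg\subset\rr^{2n+1}$ satisfies
\begin{equation}\label{eq:rigid}
\ell(\leg,\leg^\sigma)=\max\{0,\ln(1/\sigma)\}\qquad\text{for all }\sigma>0.
\end{equation}
\end{thm}

For connected Legendrians with an augmentation, one can also reach this conclusion by stacking cobordisms and applying \cite[Proposition 6.1]{ST1}. Our proof treats all Legendrians at once.

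Over a closed base there is a second possibility. Call $\leg$ \dfn{rigid} if \eqref{eq:rigid} holds, and \dfn{flexible} if $\ell(\leg,\leg^\sigma)=0$ for all $\sigma>0$. Say that $\leg$ is a \dfn{conical slice} of an exact Lagrangian in $T^*(M\times S^1)$ if, over some arc of $S^1$, that Lagrangian and its primitive agree with those of the cylinder over $\leg$; see Definition~\ref{defn:slice}.

\begin{thm}\label{thm:closed}
Let $M$ be closed. Every non-empty Legendrian $\leg\subset J^1M$ is either rigid or flexible. Moreover:
\begin{enumerate}
\item $\leg$ is flexible if and only if it is a conical slice of a closed exact Lagrangian in $T^*(M\times S^1)$.
\item $\leg$ is rigid if its projection to $M$ has even degree, if its Maslov class is non-zero, or if it has no augmentation.
\item If $M=S^1$, then $\leg$ is flexible if and only if there are cobordisms in both directions between $\leg$ and the zero section. For a knot, these may be taken to be concordances.
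\end{enumerate}
\end{thm}

Next, consider two unrelated Legendrians. Let $h_{\min}$ and $h_{\max}$ denote the least and greatest heights of Reeb chords. A Legendrian is \dfn{horizontally displaceable} if a Hamiltonian isotopy of $T^*M$ moves its Lagrangian projection off itself; this is automatic in $\rr^{2n+1}$.

\begin{thm}\label{thm:chords}
Let $\leg_\pm\subset J^1M$ be non-empty Legendrians, with $\leg_+$ horizontally displaceable.
\begin{enumerate}
\item If a cobordism $L$ from $\leg_-$ to $\leg_+$ has a component that meets both ends, then
\begin{equation}\label{eq:chords}
\ell(L)\geq\ln\frac{h_{\min}(\leg_-)}{h_{\max}(\leg_+)}.
\end{equation}
\item If $\leg_-$ has a cap and $\leg_+$ has a filling, then $\ell(\leg_-,\leg_+^\sigma)=0$ for all $\sigma>0$. In every other case, all cobordisms from $\leg_-$ to $\leg_+$ satisfy \eqref{eq:chords}.
\end{enumerate}
\end{thm}

Inequality \eqref{eq:chords} is \cite[Proposition 6.1]{ST1} when both ends are connected and $\leg_-$ has an augmentation. Contractions of unknots show that it is the best possible. Neither displaceability nor the condition on components can be dropped; see Example~\ref{ex:necessary}.

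In dimensions above three, our criterion for flexibility falls short of a classification. A Legendrian that is cobordant in both directions to one without Reeb chords is flexible, and we do not know the converse.

\begin{ques}\label{ques:flexible}
Let $M$ be closed of dimension at least $2$. Is every flexible Legendrian in $J^1M$ cobordant in both directions to a Legendrian without Reeb chords?
\end{ques}

Our proof for $M=S^1$ works whenever the nearby Lagrangian conjecture holds for $M\times S^1$. A recent preprint \cite{OAI} gives a counterexample to that conjecture in high dimensions, so a general answer is likely to need another idea.

\subsection{Tools}

The first tool is a capacity that needs no augmentation.

\begin{thm}\label{thm:mono}
To each Legendrian $\leg\subset J^1M$ and point $p\in\leg$ one can assign $c(\leg,p)\in(0,\infty]$, locally constant in $p$, with the following properties.
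\begin{enumerate}
\item If $L$ is a cobordism from $\leg_-$ to $\leg_+$ and the rays over $p_\pm\in\leg_\pm$ lie in the same component of $L$, then
\[c(\leg_-,p_-)\leq e^{\ell(L)}\,c(\leg_+,p_+).\]
\item If $c(\leg,p)$ is finite, then it is the height of a Reeb chord of $\leg$.
\item If $p^\sigma\in\leg^\sigma$ corresponds to $p$, then $c(\leg^\sigma,p^\sigma)=\sigma\,c(\leg,p)$.
\item If $\leg$ is horizontally displaceable or has no augmentation, then $c(\leg,p)$ is finite.
\end{enumerate}
\end{thm}

We use augmentations defined only on the chords below some height, and $c(\leg,p)$ is the greatest height up to which one of them makes the fundamental class vanish. A version of (1) for arbitrary cohomology classes appears as Theorem~\ref{thm:truncated}; it becomes \cite[Theorem 1.5]{ST1} when the height is infinite.

The ingredients have a history. Augmentations below a given height were used by Dimitroglou Rizell and Sullivan \cite{DS} to study displacement energy. The fundamental class and its non-vanishing are due to Ekholm, Etnyre, and Sabloff \cite{EESa}. Its behavior under cobordisms with augmented negative end is studied in \cite{EHK,CDGG,ST2}, and Dimitroglou Rizell \cite{DRcaps} used disks through a point to study caps.

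The second tool is elementary: a cobordism that contracts a Legendrian too quickly closes up to an exact Lagrangian in $T^*(M\times S^1)$. Theorem~\ref{thm:euclid} then follows from Gromov's theorem, with no use of contact homology. Closing up a loop of Legendrians is familiar from \cite{EK}, and an exponential rescaling is used in \cite{OAI} to make a closed embedded Lagrangian from a family of Legendrians.

Section~\ref{sec:background} fixes definitions, and Section~\ref{sec:constructions} contains the rescaling and closing constructions. The capacities are defined in Section~\ref{sec:capacity}, and Theorem~\ref{thm:mono} is proved in Section~\ref{sec:maps}. Theorems~\ref{thm:euclid}, \ref{thm:closed}, and \ref{thm:chords} follow in Section~\ref{sec:applications}.

\section{Legendrian Submanifolds and Lagrangian Cobordisms}
\label{sec:background}

\subsection{Notation for Legendrian Submanifolds}

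We give $J^1M=T^*M\times\rr$ the contact form $\alpha=dz-y\,dx$. A Reeb chord $a$ of $\leg$ is a segment in the $z$ direction with both ends on $\leg$, and its height is $h(a)=\int_a dz>0$. For a word $\bb=b_1\cdots b_k$ of chords, put $h(\bb)=\sum h(b_i)$. If $\leg$ has no chords, we set $h_{\min}(\leg)=\infty$. We call $\leg$ \dfn{chord generic} if its projection to $T^*M$ has only transverse double points. When $M$ is closed, $O\subset J^1M$ denotes the zero section.

\subsection{Cobordisms, Primitives, and Cones}

\begin{defn}
A \dfn{cobordism} from $\leg_-$ to $\leg_+$ is an embedded Lagrangian $L\subset(\rr\times J^1M,d(e^s\alpha))$ for which there are $s_-\leq s_+$ such that:
\begin{enumerate}
\item $L\cap\{s\leq s_-\}=(-\infty,s_-]\times\leg_-$ and $L\cap\{s\geq s_+\}=[s_+,\infty)\times\leg_+$;
\item $L\cap\{s_-\leq s\leq s_+\}$ is compact; and
\item $e^s\alpha|_L$ has a primitive that takes a single value on each of the two sets in (1).
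\end{enumerate}
We then call $L$ \dfn{cylindrical} outside $[s_-,s_+]$. Its \dfn{length} $\ell(L)$ is the infimum of $s_+-s_-$ over all such intervals.
\end{defn}

This is the definition of \cite{ST1} without orientability. A cobordism is a \dfn{filling} if $\leg_-=\emptyset$, a \dfn{cap} if $\leg_+=\emptyset$, and a \dfn{concordance} if it is diffeomorphic to $\rr\times\leg_-$ compatibly with the ends. Condition (3) ensures that cobordisms can be translated in $s$ and concatenated, so
\begin{equation}\label{eq:triangle}
\ell(\leg_0,\leg_2)\leq\ell(\leg_0,\leg_1)+\ell(\leg_1,\leg_2).
\end{equation}

As in \cite{EHK}, identify the symplectization with $T^*(M\times\rr_{>0})$ by
\[(s,x,y,z)\mapsto(x,t,\xi,\tau)=(x,e^s,e^sy,z).\]
If $\beta=\xi\,dx+\tau\,dt$ is the Liouville form, then $e^s\alpha=d(t\tau)-\beta$. The cylinder $\rr\times\leg$ becomes the \dfn{cone}
\[C(\leg)=\{(x,t,ty,z):(x,y,z)\in\leg,\ t>0\},\]
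and condition (3) says that $\beta|_L$ has a primitive equal to $t\tau$ plus a constant on each end.

For $\mu>0$, let $D_\mu(x,t,\xi,\tau)=(x,\mu t,\xi,\tau/\mu)$ be the cotangent lift of $t\mapsto\mu t$. It preserves both $\beta$ and $t\tau$, and
\begin{equation}\label{eq:dilate}
D_\mu\bigl(C(\leg^\mu)\bigr)=C(\leg).
\end{equation}

\section{Constructions of Lagrangian Cobordisms}
\label{sec:constructions}

We first recall that small isotopies give short cobordisms.

\begin{lem}\label{lem:small}
Given $\leg$ and $\epsilon>0$, every Legendrian that is sufficiently $C^\infty$-close to $\leg$ is joined to $\leg$, in both directions, by concordances of length at most $\epsilon$ that connect corresponding components.
\end{lem}

\begin{proof}
Join the two Legendrians by a $C^\infty$-small isotopy $j_s=(x_s,y_s,z_s)$ that is constant for $s\notin[0,\epsilon]$, and put $\eta=\alpha(\partial_sj_s)$. As in \cite[Lemma 3.1]{ST1}, the map $(s,x_s,y_s,z_s+\eta)$ pulls $e^s\alpha$ back to $d(e^s\eta)$. It is $C^1$-close to the inclusion of $\rr\times\leg$ and cylindrical outside $[0,\epsilon]$, so it is an embedding.
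\end{proof}

In particular, isotopic Legendrians are concordant. Next, we trade length for the size of the positive end.

\begin{lem}\label{lem:rescale}
Let $L$ be a cobordism from $\leg_-$ to $\leg_+$, let $\mu>0$, and let $A>\max\{0,\ell(L)-\ln\mu\}$. Then there is a cobordism from $\leg_-$ to $\leg_+^\mu$, diffeomorphic to $L$, of length at most $A$.
\end{lem}

\begin{proof}
Translate $L$ so that it is cylindrical outside $[0,B]$, where $0\leq B<A+\ln\mu$. Since $e^A>1$ and $\mu e^A>1$, there is a diffeomorphism $\rho$ of $\rr_{>0}$ with $\rho(t)=t$ for $t\leq1$ and $\rho(t)=\mu t$ for $t\geq e^A$. Let $L'$ be the preimage of $L$ under the cotangent lift of $\rho$. It equals $C(\leg_-)$ for $t\leq1$. Because $\mu e^A>e^B$, Equation~\eqref{eq:dilate} shows that it equals $C(\leg_+^\mu)$ for $t\geq e^A$. The lift preserves $\beta$ everywhere and $t\tau$ on both ends, so $L'$ satisfies the condition on primitives.
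\end{proof}

The lemma reduces the lengths to all dilates of $\leg_+$ to a single number, a relative analogue of the symplectic Banach--Mazur distance (see \cite{SZ}). Define the \dfn{signed length}
\[d(\leg_-,\leg_+)=\inf_{\sigma>0}\bigl(\ell(\leg_-,\leg_+^\sigma)+\ln\sigma\bigr)\in[-\infty,\infty].\]

\begin{prop}\label{prop:signed}
The signed length has the following properties.
\begin{enumerate}
\item $\ell(\leg_-,\leg_+^\sigma)=\max\{0,\ d(\leg_-,\leg_+)+\ln(1/\sigma)\}$ for all $\sigma>0$.
\item $d(\leg_0,\leg_2)\leq d(\leg_0,\leg_1)+d(\leg_1,\leg_2)$ if neither summand is $+\infty$.
\item $d(\leg,\leg)$ is $0$ or $-\infty$. Its value is the same for two Legendrians that are cobordant in both directions.
\item If $N$ has no Reeb chords, and in particular if $N=\emptyset$, then $d(N,N)=-\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1), the left side is at least the right by definition. Conversely, Lemma~\ref{lem:rescale} with $\mu=\sigma/\sigma'$ gives
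\[\ell(\leg_-,\leg_+^\sigma)\leq\max\{0,\ \ell(\leg_-,\leg_+^{\sigma'})+\ln\sigma'-\ln\sigma\},\]
and we take the infimum over $\sigma'$.

Dilating every level of a cobordism by $\sigma$ does not change its length. Thus \eqref{eq:triangle} gives $\ell(\leg_0,\leg_2^{\sigma\sigma'})\leq\ell(\leg_0,\leg_1^\sigma)+\ell(\leg_1,\leg_2^{\sigma'})$, which implies (2).

The trivial cylinder shows that $d(\leg,\leg)\leq0$, and (2) shows that $d(\leg,\leg)\leq2d(\leg,\leg)$. Hence $d(\leg,\leg)\in\{0,-\infty\}$. The rest of (3) follows from (2).

For (4), let $\sigma,A>0$, and choose any smooth positive function $\rho$ with $\rho(t)=t$ for $t\leq1$ and $\rho(t)=\sigma t$ for $t\geq e^A$. Since $N$ embeds in $T^*M$, the set $\{(x,t,\rho(t)y,\rho'(t)z):(x,y,z)\in N\}$ is embedded. On it, $\beta=d(\rho z)$, and $\rho z=t\tau$ on both ends. It is therefore a cobordism from $N$ to $N^\sigma$ of length at most $A$.
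\end{proof}

By (1) and (3), every Legendrian is either rigid, when $d(\leg,\leg)=0$, or flexible, when $d(\leg,\leg)=-\infty$. We now identify the flexible ones.

\begin{defn}\label{defn:slice}
Let $K\subset T^*(M\times S^1)$ be a closed embedded exact Lagrangian. We call $\leg$ a \dfn{conical slice} of $K$ if there is an arc of $S^1$, with a coordinate $t\in(1-\epsilon,1+\epsilon)$, over which $K$ equals $C(\leg)$ and some primitive of $\beta|_K$ equals $t\tau$.
\end{defn}

\begin{prop}\label{prop:closing}
A Legendrian $\leg\subset J^1M$ is flexible if and only if it is a conical slice of a closed exact Lagrangian in $T^*(M\times S^1)$.
\end{prop}

\begin{proof}
Suppose that $\leg$ is flexible. Fix $\sigma<1$ and a cobordism $L$ from $\leg$ to $\leg^\sigma$ with $\ell(L)<\ln(1/\sigma)$. After a translation in $s$, it is conical outside a compact subinterval of $1<t<1/\sigma$.

Let $f$ be a primitive of $\beta|_L$ that equals $t\tau+\kappa_\pm$ on the two ends. Choose a function $G(t)$ equal to $-\kappa_-$ near $t=1$ and to $-\kappa_+$ near $t=1/\sigma$. The symplectomorphism $\tau\mapsto\tau+G'(t)$ takes $L\cap\{1\leq t\leq1/\sigma\}$ to a compact Lagrangian $L'$ with primitive $f+G$. Near $t=1$ and $t=1/\sigma$, it equals $C(\leg)$ and $C(\leg^\sigma)$, respectively, and its primitive is $t\tau$.

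The quotient of $T^*(M\times\rr_{>0})$ by the group generated by $D_\sigma$ is $T^*(M\times S^1)$, where $S^1=\rr_{>0}/\sigma^{\zz}$, and $\{1\leq t\leq1/\sigma\}$ is a fundamental domain. By \eqref{eq:dilate}, $D_\sigma$ matches the cone at the top of $L'$ with the cone at its bottom. Thus $L'$ descends to a smooth closed embedded Lagrangian $K$. Since $D_\sigma$ preserves $\beta$ and $t\tau$, the primitive descends too. So $K$ is exact and has $\leg$ as a conical slice.

Conversely, let $\leg$ be a conical slice of $K$. Cut $S^1$ at $t=1$, and identify the resulting interval with $[1,2]$ using the coordinate $t$ near its left end and $2t$ near its right end. By \eqref{eq:dilate}, $K$ becomes a Lagrangian equal to $C(\leg)$ near the left end and to $C(\leg^{1/2})$ near the right end, with primitive $t\tau$ near both. Extending by these cones gives a cobordism from $\leg$ to $\leg^{1/2}$ of length less than $\ln2$. Hence $\leg$ is not rigid.
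\end{proof}

\section{Capacities from Truncated Legendrian Contact Homology}
\label{sec:capacity}

In this section, $\leg$ is chord generic. We work over $\ff_2$ and ignore gradings. In particular, augmentations are not required to be graded.

\subsection{Legendrian Contact Homology with a Base Point}

Let $\alg_\leg$ be the free unital algebra on the Reeb chords of $\leg$. Fix a generic almost complex structure on $T^*M$ as in \cite{EES}, and let $J_\leg$ be its cylindrical lift to the symplectization. Let $\ms_\leg(a;\bb)$ be the space of non-trivial $J_\leg$-holomorphic disks with boundary on $\rr\times\leg$, one positive puncture at $a$, and negative punctures at the letters of $\bb$, modulo reparametrization and translation. Projection to $T^*M$ identifies it with the space of polygons used in \cite{EES}; see \cite[Theorem 2.1]{DRlift}.

Choose a generic point $p\in\leg$, not an endpoint of a chord. Let $\ms_\leg^p(a;\bb)$ be the space of disks as above with a boundary marked point that maps to $\rr\times\{p\}$. Writing $\#$ for the mod $2$ count of isolated points, set
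\[\partial a=\sum_{\bb}\#\ms_\leg(a;\bb)\,\bb,\qquad\delta_pa=\sum_{\bb}\#\ms^p_\leg(a;\bb)\,\bb,\]
and extend both maps to derivations of $\alg_\leg$. By Stokes' Theorem, only words with $h(\bb)<h(a)$ occur. The ends of the $1$-dimensional moduli spaces give
\begin{equation}\label{eq:square}
\partial^2=0,\qquad\partial\delta_p+\delta_p\partial=0.
\end{equation}
The two terms in the second identity record which level of a broken disk carries the marked point; compare \cite{EESa,DRcaps} and Lemma~\ref{lem:path} below.

\subsection{Truncation and Linearization}

For $w\in(0,\infty]$, let $\alg^w_\leg$ be the subalgebra generated by the chords of height less than $w$. Both $\partial$ and $\delta_p$ preserve it. An \dfn{augmentation below $w$} is a unital algebra map $\aug:\alg_\leg^w\to\ff_2$ with $\aug\partial=0$. For $w=\infty$, this is an augmentation in the usual sense, whose existence is an invariant of Legendrian isotopy. For $w\leq h_{\min}(\leg)$, we have $\alg^w_\leg=\ff_2$, so an augmentation below $w$ always exists.

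An \dfn{$\aug$-derivation} is a linear map $\nu:\alg_\leg^w\to\ff_2$ satisfying
\[\nu(uv)=\nu(u)\aug(v)+\aug(u)\nu(v).\]
It is freely determined by its values on the generators. The $\aug$-derivations form a complex with differential $d^\aug\nu=\nu\partial$, whose cohomology we denote by $LCH^*_w(\leg,\aug)$. When $\aug$ extends to all of $\alg_\leg$, this is the filtered linearized cohomology of \cite[\S4.3]{ST1}. For $v\leq w$, restriction gives a map
\[P^v:LCH^*_w(\leg,\aug)\to LCH^*_v(\leg,\aug).\]

The map $\aug\delta_p$ is an $\aug$-derivation, and it is closed by \eqref{eq:square}. We call
\[\lambda_p=[\aug\delta_p]\in LCH_w^*(\leg,\aug)\]
the \dfn{fundamental class} at $p$. It is compatible with the maps $P^v$.

\subsection{Capacities for Legendrian Submanifolds}

\begin{defn}
For an augmentation $\aug$ below $w$ and $\theta\in LCH_w^*(\leg,\aug)$, let
\[c_w(\leg,\aug,\theta)=\sup\{v\leq w:P^v\theta=0\}.\]
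The \dfn{capacity} of $\leg$ at $p$ is
\[c(\leg,p)=\sup_{w,\,\aug}\ c_w(\leg,\aug,\lambda_p).\]
\end{defn}

The numbers $c_\infty(\leg,\aug,\theta)$ are the capacities of \cite{ST1}. Thus $c(\leg,p)$ is at least as large as every fundamental capacity defined there.

\begin{lem}\label{lem:spectral}
The capacity $c(\leg,p)$ is either infinite or the height of a Reeb chord. It is infinite if and only if $\lambda_p=0$ in $LCH^*_\infty(\leg,\aug)$ for some augmentation $\aug$ of $\alg_\leg$.
\end{lem}

\begin{proof}
The capacity is the supremum of the set of $v$ for which some augmentation below $v$ has $\lambda_p=0$. This set is closed under decreasing $v$, and it contains all $v\leq h_{\min}(\leg)$. Membership depends only on which chords have height less than $v$. As there are finitely many chords, both claims follow.
\end{proof}

\section{Induced Maps from Lagrangian Cobordism}
\label{sec:maps}

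\subsection{DGA Maps and Base Points}

Let $L$ be a cobordism between chord generic Legendrians $\leg_\pm$, cylindrical outside $[s_-,s_+]$ with $s_-<s_+$. Choose a generic admissible almost complex structure on the symplectization that equals $J_{\leg_-}$ for $s\leq s_-$ and $J_{\leg_+}$ for $s\geq s_+$. Let $\ms_L(a;\bb)$ be the space of holomorphic disks with boundary on $L$, one positive puncture at a chord $a$ of $\leg_+$, and negative punctures at the letters of a word $\bb$ in the chords of $\leg_-$.

We use the following standard facts; see \cite[Appendix B]{Ek}, \cite{BEHWZ}, \cite[\S3]{EHK}, and \cite[\S3]{CDGG}. None of them involves an orientation, a grading, or an augmentation.
\begin{itemize}
\item \emph{Transversality.} The spaces $\ms_L(a;\bb)$ are cut out transversely, and evaluation at a boundary marked point is smooth.
\item \emph{Compactness and gluing.} Sequences of disks subconverge to buildings of disks with one positive puncture each; exactness rules out bubbles. For a moduli space cut out by a generic constraint on a marked point, or by no constraint, the $0$-dimensional part is finite. The ends of the $1$-dimensional part correspond to two-level buildings of rigid disks, where the symplectization level contains exactly one non-trivial disk.
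\item \emph{Energy} \cite[Lemma 5.1]{ST1}. If $\ms_L(a;\bb)\neq\emptyset$, then
\begin{equation}\label{eq:energy}
e^{s_-}h(\bb)\leq e^{s_+}h(a).
\end{equation}
\end{itemize}
In particular, $\phi(a)=\sum_\bb\#\ms_L(a;\bb)\,\bb$ defines a unital algebra map $\phi:\alg_{\leg_+}\to\alg_{\leg_-}$ with $\phi\partial_+=\partial_-\phi$.

Suppose now that the rays over the base points $p_\pm\in\leg_\pm$ lie in the same component of $L$. Choose a generic proper path $\gamma:\rr\to L$ that follows these rays near $\pm\infty$. Let $\ms_L^\gamma(a;\bb)$ be the space of triples consisting of a disk in $\ms_L(a;\bb)$, a boundary marked point, and a parameter $r\in\rr$ such that the marked point maps to $\gamma(r)$. Set
\[T(a)=\sum_\bb\#\ms^\gamma_L(a;\bb)\,\bb,\]
and extend $T$ linearly by the rule $T(uv)=T(u)\phi(v)+\phi(u)T(v)$.

\begin{lem}\label{lem:path}
We have $\phi\,\delta_{p_+}+\delta_{p_-}\phi=T\partial_++\partial_-T$.
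\end{lem}

\begin{proof}
Since $\phi$ is a chain map, both sides obey the same product rule as $T$. It thus suffices to evaluate them on a chord $a$. Consider the ends of the $1$-dimensional part of $\ms_L^\gamma(a;\bb)$. In the limit, the marked point cannot run into a puncture or lie on a trivial strip, because $p_\pm$ are not endpoints of chords. It therefore lies on a non-trivial disk of a two-level building, and there are four cases.
\begin{enumerate}
\item The upper level is on $\rr\times\leg_+$ and carries the marked point. Then $r\to+\infty$, the marked point lies over $p_+$, and the lower level consists of rigid disks on $L$. These ends contribute $\phi(\delta_{p_+}a)$.
\item The upper level is on $\rr\times\leg_+$, and one of the disks on $L$ below it carries the marked point. These ends contribute $T(\partial_+a)$.
\item The lower level is on $\rr\times\leg_-$, and the disk on $L$ above it carries the marked point. These ends contribute $\partial_-(Ta)$.
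\item The lower level is on $\rr\times\leg_-$ and carries the marked point. Then $r\to-\infty$ and the marked point lies over $p_-$. These ends contribute $\delta_{p_-}(\phi a)$.
\end{enumerate}
The total number of ends is even, so the coefficients of $\bb$ in the four terms sum to zero.
\end{proof}

\subsection{Cobordism Maps on Truncated Complexes}

The identity in Lemma~\ref{lem:path} holds before any linearization. That is what lets us combine it with augmentations that exist only at low heights.

\begin{thm}\label{thm:truncated}
Let $L$ be as above, let $w\in(0,\infty]$, and put $w'=e^{s_--s_+}w$. An augmentation $\aug_-$ of $\leg_-$ below $w$ induces an augmentation $\aug_+=\aug_-\phi$ of $\leg_+$ below $w'$ and a map
\[\Psi:LCH^*_w(\leg_-,\aug_-)\to LCH^*_{w'}(\leg_+,\aug_+).\]
For every class $\theta$,
\begin{equation}\label{eq:truncated}
e^{s_-}c_w(\leg_-,\aug_-,\theta)\leq e^{s_+}c_{w'}(\leg_+,\aug_+,\Psi\theta).
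\end{equation}
If the rays over $p_\pm$ lie in the same component of $L$, then $\Psi\lambda_{p_-}=\lambda_{p_+}$, and
\begin{equation}\label{eq:mono}
e^{s_-}c(\leg_-,p_-)\leq e^{s_+}c(\leg_+,p_+).
\end{equation}
\end{thm}

\begin{proof}
For $v\leq w$, put $v'=e^{s_--s_+}v$. By \eqref{eq:energy}, $\phi$ maps $\alg_{\leg_+}^{v'}$ into $\alg_{\leg_-}^v$. Thus $\aug_+$ is an augmentation below $w'$, and $\nu\mapsto\nu\phi$ is a chain map from $\aug_-$-derivations to $\aug_+$-derivations. It induces $\Psi$, along with a map at each level $v$ satisfying $P^{v'}\Psi=\Psi P^v$. So $P^v\theta=0$ implies $P^{v'}\Psi\theta=0$, which proves \eqref{eq:truncated}.

The disks counted by $T$ also satisfy \eqref{eq:energy}, so $\aug_-T$ is a well-defined $\aug_+$-derivation on $\alg^{w'}_{\leg_+}$. Apply $\aug_-$ to Lemma~\ref{lem:path}. Since $\aug_-\partial_-=0$, we obtain
\[(\aug_-\delta_{p_-})\phi=\aug_+\delta_{p_+}+d^{\aug_+}(\aug_-T)\]
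on $\alg^{w'}_{\leg_+}$. Hence $\Psi\lambda_{p_-}=\lambda_{p_+}$. Taking $\theta=\lambda_{p_-}$ in \eqref{eq:truncated}, and then the supremum over $w$ and $\aug_-$, gives \eqref{eq:mono}.
\end{proof}

\begin{cor}\label{cor:choices}
The capacity $c(\leg,p)$ does not depend on the almost complex structure, and it depends on $p$ only through the component containing $p$.
\end{cor}

\begin{proof}
Apply \eqref{eq:mono} to $L=\rr\times\leg$ and the interval $[0,\epsilon]$, with one set of choices at each end. Let $\epsilon\to0$, and then exchange the two sets of choices.
\end{proof}

\subsection{Finiteness of the Capacity}

For connected Legendrians and graded augmentations, the next result amounts to \cite[Theorems 1.1 and 5.5]{EESa}. We need it for links and ungraded augmentations, so we go through the argument; compare \cite{DRcaps}. The input is the description of the two-copy in \cite[\S3]{EESa}, which is a statement about moduli spaces and does not depend on gradings.

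\begin{prop}\label{prop:finite}
If $\leg$ is chord generic and horizontally displaceable, then $c(\leg,p)<\infty$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:small}, Inequality~\eqref{eq:mono}, and Corollary~\ref{cor:choices}, we may perturb $\leg$ and choose the almost complex structure as in \cite{EESa}. We may also take $p$ to be a local minimum of the small generic Morse function on $\leg$ used there. By Lemma~\ref{lem:spectral}, we must show that $\aug\delta_p$ is not exact for any augmentation $\aug$.

Let $Q$ be the vector space spanned by the chords of $\leg$, and let $(C,\partial_C)$ be the Morse complex. Consider the chords from $\leg$ to a distant vertical translate, perturbed by the Morse function. They span $Q\oplus C\oplus Q^*$. Linearizing with $\aug$ on both copies gives a differential
\[\begin{pmatrix}\partial^\aug&0&0\\ \rho_1&\partial_C&0\\ *&\rho_2&d^\aug\end{pmatrix},\]
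where $\partial^\aug$ is the adjoint of $d^\aug$. The entries $\rho_1$ and $\rho_2$ count rigid configurations made of a descending gradient line and a disk with one positive puncture, possibly constant at a double point. Negative punctures are weighted by $\aug$. For $\rho_1$, the line runs from the boundary of the disk to a critical point. For $\rho_2$, it runs from a critical point to the boundary of the disk. The complex is acyclic, because the two copies can be horizontally displaced from one another.

Let $\pi:C\to\ff_2$ add the coefficients of the local minima. Two lines descend from each critical point of index $1$, so $\pi\partial_C=0$. We claim that $\pi\rho_1=0$ as well. Flowing to a minimum is an open condition, so a configuration with a non-constant disk can be deformed by sliding the start of the line along the boundary; it is not rigid. The constant disk at a chord $a$ contributes $\aug(a)$ twice, once for each endpoint of $a$. This proves the claim.

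No non-constant line descends from $p$, so $\partial_Cp=0$ and $\rho_2p=\aug\delta_p$. If $\aug\delta_p=d^\aug\nu$, then $(0,p,\nu)$ is a cycle and hence a boundary. It follows that $p$ lies in $\operatorname{im}\rho_1+\operatorname{im}\partial_C$, which contradicts $\pi(p)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
First suppose that all Legendrians are chord generic. Property (1) is \eqref{eq:mono}, and (2) is Lemma~\ref{lem:spectral}. Property (4) follows from Lemma~\ref{lem:spectral} and Proposition~\ref{prop:finite}.

For (3), apply Lemma~\ref{lem:rescale} to trivial cylinders. It joins $\leg^\sigma$ and $\leg^{\sigma'}$ in both directions by concordances of length at most $|\ln\sigma-\ln\sigma'|+\epsilon$, for any $\epsilon>0$. By (1), the function $\sigma\mapsto c(\leg^\sigma,p^\sigma)/\sigma$ is either identically infinite, or finite and continuous. In the second case, it takes values in the finite set of chord heights of $\leg$, so it is constant.

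For an arbitrary $(\leg,p)$, choose chord generic $(\leg_k,p_k)$ converging to it in $C^\infty$. Given $\epsilon>0$, Lemma~\ref{lem:small} and (1) show that $c(\leg_j,p_j)\leq e^{2\epsilon}c(\leg_k,p_k)$ for all large $j$ and $k$. Hence these capacities have a limit in $(0,\infty]$, independent of the sequence, which we define to be $c(\leg,p)$.

Property (1) persists, since we may attach the short concordances of Lemma~\ref{lem:small} to both ends of $L$. Property (3) passes to the limit. If $c(\leg,p)$ is finite, then chords of $\leg_k$ of height $c(\leg_k,p_k)$ subconverge to a chord of $\leg$ of height $c(\leg,p)$, which gives (2). Finally, both hypotheses in (4) pass from $\leg$ to $\leg_k$ for large $k$, so the limit is finite.
\end{proof}

\section{Applications}
\label{sec:applications}

The applications to contractions combine Proposition~\ref{prop:closing} with the following known results.

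\begin{thm}\label{thm:known}
Let $X$ be a connected manifold, and let $K\subset T^*X$ be a non-empty closed embedded exact Lagrangian.
\begin{enumerate}
\item \textup{(Gromov \cite{Gr})} $X$ is not an open subset of a Euclidean space.
\item \textup{(Abouzaid \cite{Ab}, Kragh \cite{Kr})} If $X$ is closed, then $K$ is connected, its Maslov class vanishes, and the projection $K\to X$ is a homotopy equivalence.
\item \textup{(Dimitroglou Rizell, Goodman, and Ivrii \cite{DGI})} If $X$ and $K$ are $2$-tori, then $K$ is Hamiltonian isotopic to the zero section.
\end{enumerate}
\end{thm}

Connectedness in (2) holds because each component is isomorphic to the zero section in the Fukaya category over $\ff_2$. Two components would then have non-zero Floer homology and would intersect.

\subsection{Contractions in Euclidean Space}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
If $\leg$ is not rigid, then it is flexible by Proposition~\ref{prop:signed}. Proposition~\ref{prop:closing} then produces a non-empty closed exact Lagrangian in $T^*(\rr^n\times S^1)$. But $\rr^n\times S^1\cong\rr^{n-1}\times(\rr^2\setminus\{0\})$ is an open subset of $\rr^{n+1}$, contradicting Theorem~\ref{thm:known}(1).
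\end{proof}

\subsection{Contractions over a Closed Base}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
The dichotomy is Proposition~\ref{prop:signed}, and (1) is Proposition~\ref{prop:closing}. For the rest, suppose that $\leg$ is flexible, and let $K$ be the Lagrangian built in the proof of Proposition~\ref{prop:closing}.

We begin with (2). If $x$ is a regular value of $\leg\to M$, then $(x,1)$ is a regular value of $K\to M\times S^1$ with the same number of preimages. By Theorem~\ref{thm:known}(2), this number is odd.

Near $t=1$, the cone $C(\leg)$ is joined to the product of the Lagrangian projection of $\leg$ with an arc of the zero section by the Lagrangian immersions
\[\{(x,t,(rt+1-r)y,rz):(x,y,z)\in\leg\},\qquad r\in[0,1].\]
Hence the Maslov class of $\leg$ is the restriction of that of $K$, and it vanishes.

To find an augmentation, we may assume by Proposition~\ref{prop:signed}(3) that $\leg$ is chord generic. If it has no chords, there is nothing to prove. Otherwise, choose $\sigma$ with $2\sigma h_{\max}(\leg)<h_{\min}(\leg)$, and a cobordism from $\leg$ to $\leg^\sigma$ that is cylindrical outside $[0,\ln2]$. By Theorem~\ref{thm:truncated}, the trivial augmentation below $h_{\min}(\leg)$ induces an augmentation of $\leg^\sigma$ below $h_{\min}(\leg)/2$. This height exceeds $h_{\max}(\leg^\sigma)$, so $\leg^\sigma$ has an augmentation, and therefore so does $\leg$. This proves (2).

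Now let $M=S^1$. By parts (2) and (3) of Theorem~\ref{thm:known}, $K$ is the image of the zero section under the time-one map of a compactly supported Hamiltonian $H_r$, $r\in[0,1]$. Lift $H_r$ to $T^*(M\times\rr_{>0})$. The function $t^{-1}\partial_\tau H_r$ is $D_\sigma$-invariant, so its absolute value is bounded by some $R$. Choose $\chi(t)\in[0,1]$ with $\chi=0$ for $\ln t\leq-R-2$ and $\chi=1$ for $\ln t\geq-R-1$. Along the trajectories of both $H_r$ and $\chi H_r$, we have $|\frac{d}{dr}\ln t|\leq R$.

Let $Z$ be the image of the zero section under the time-one map of $\chi H_r$. It equals $C(O)$ for $\ln t\leq-R-2$, and it equals the lift of $K$ for $\ln t>-1$. The action integral along the trajectories gives a primitive of $\beta|_Z$. This primitive vanishes on the first region, and on the second it is the lift of a primitive of $\beta|_K$. Since $K$ is connected, it equals $t\tau$ plus a single constant near $t=1$. Replacing $Z\cap\{t\geq1\}$ by the corresponding part of $C(\leg)$ thus gives a cobordism from $O$ to $\leg$. Cutting off $H_r$ at large $t$ instead, and replacing the part over $t\leq1$, gives a cobordism from $\leg$ to $O$.

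In both cases, $Z$ is an annulus whose two ends are separated by $Z\cap\{t=1\}\cong\leg$. If $\leg$ is a knot, both cobordisms are therefore annuli. Conversely, a Legendrian that is cobordant to $O$ in both directions is flexible by parts (3) and (4) of Proposition~\ref{prop:signed}. This proves (3).
\end{proof}

\begin{ex}
A flexible Legendrian can have a rigid component. Let $U$ be a standard unknot placed far above $O\subset J^1S^1$. The disk filling of $U$ gives a cobordism from $O$ to $O\sqcup U$, and a saddle realizing the connected sum gives one from $O\sqcup U$ to $O$; see \cite{EHK}. Thus $O\sqcup U$ is flexible, although $U$ is rigid by Theorem~\ref{thm:closed}(2).
\end{ex}

\subsection{Reeb Chord Bounds for Two Legendrians}

\begin{proof}[Proof of Theorem~\ref{thm:chords}]
For (1), choose $p_\pm\in\leg_\pm$ on a component of $L$ that meets both ends. Parts (1), (2), and (4) of Theorem~\ref{thm:mono} give
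\[h_{\min}(\leg_-)\leq c(\leg_-,p_-)\leq e^{\ell(L)}c(\leg_+,p_+)\leq e^{\ell(L)}h_{\max}(\leg_+).\]

For (2), suppose that $\leg_-$ has a cap and $\leg_+$ has a filling. By Proposition~\ref{prop:signed},
\[d(\leg_-,\leg_+)\leq d(\leg_-,\emptyset)+d(\emptyset,\emptyset)+d(\emptyset,\leg_+)=-\infty,\]
so $\ell(\leg_-,\leg_+^\sigma)=0$ for all $\sigma$. Conversely, suppose that some cobordism violates \eqref{eq:chords}. By (1), none of its components meets both ends. Those that meet the negative end then form a cap of $\leg_-$, and those that meet the positive end form a filling of $\leg_+$.
\end{proof}

In $\rr^{2n+1}$, it follows that $d(\leg_-,\leg_+)=-\infty$ exactly when $\leg_-$ is cobordant to $\emptyset$ and $\emptyset$ is cobordant to $\leg_+$. Since $\emptyset$ is the only Legendrian there without Reeb chords, this settles the Euclidean version of Question~\ref{ques:flexible} for arbitrary pairs.

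\begin{ex}\label{ex:necessary}
Both hypotheses for \eqref{eq:chords} are needed. Let $\leg_-\subset\rr^{2n+1}$ be a connected Legendrian with a cap \cite{EM,Lin}, and let $\leg_+$ be a standard unknot with one chord of height $v$. There are arbitrarily short disconnected cobordisms from $\leg_-$ to $\leg_+$ for every $v$, while any connected one has length at least $\ln(h_{\min}(\leg_-)/v)$.

For displaceability, let $M$ be closed, and let $\leg$ be isotopic to $O$ but have Reeb chords. Lemmas~\ref{lem:small} and \ref{lem:rescale} give a concordance from $\leg$ to $O=O^\sigma$ and a concordance from $O$ to $\leg^\sigma$, both arbitrarily short. For small $\sigma$, their concatenation violates \eqref{eq:chords}.
\end{ex}

\begin{rem}
Theorems~\ref{thm:euclid} and \ref{thm:chords} hold over any connected non-compact base. A given cobordism lies over the interior of a compact connected domain, which we may double to a closed manifold. There the ends have degree zero. They are also horizontally displaced by a large multiple of the differential of a function with no critical points on the domain. The lower bounds of Theorems~\ref{thm:closed}(2) and \ref{thm:chords} therefore apply.
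\end{rem}

\end{document}
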